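\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}\ }

\begin{document}

\title{Nonlinear Stability of Relativistic Vortex Sheets\\ without Nash--Moser Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen--Secchi--Wang on the nonlinear stability of relativistic vortex sheets in three-dimensional Minkowski spacetime. For a prescribed front, we let the fluid cross the sheet at a rate equal to the jump of the logarithm of the enthalpy. This problem is dissipative and is solved by Picard iteration. What remains is one scalar equation for the front, namely that the jump vanish. An explicit Fourier multiplier makes this equation coercive, and Brouwer's theorem then produces a solution. The proof uses no Nash--Moser scheme, Kreiss symmetrizer, or dual problem. It also lowers the regularity required of the data and improves that of the solution.
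\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with vortex sheets in a relativistic barotropic fluid in two space dimensions. These are moving curves along which two streams slide past each other with equal pressures. Their evolution is governed by a hyperbolic system with a characteristic free boundary, for which the Lopatinski\u{\i} condition is never uniform.

For non-relativistic flows, the stability threshold $\mathsf M=\sqrt2$ goes back to Miles \cite{Miles}, and the amplification of waves above this threshold was described by Artola--Majda \cite{AM}. Coulombel--Secchi \cite{CS04,CS08} proved linear and nonlinear stability. Chen--Secchi--Wang \cite{CSW} found the relativistic threshold and proved the corresponding nonlinear theorem. Their proof has three parts: a microlocal estimate for the linearized problem, with separate treatments of poles, glancing points, and bicharacteristics issuing from the roots of the Lopatinski\u{\i} determinant; a duality argument followed by tame estimates; and a Nash--Moser iteration with modified states. Nash--Moser iteration also underlies the later results for nonisentropic, magnetic, and elastic sheets \cite{MTW,MSTY,CHWY}, and for relativistic plasma--vacuum interfaces \cite{STW}. Morando--Secchi--Trebeschi \cite{MST} asked for a different method, and we know of none that has been carried out for the nonlinear problem.

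Our purpose is to prove the theorem of \cite{CSW} without solving the linearized vortex sheet problem with variable coefficients. We first prescribe the front $\varphi$ and make the sheet \emph{permeable}: the fluid crosses it at a rate equal to the jump $J$ of the logarithm of the enthalpy. The Friedrichs energy identity controls $J$. A Rellich identity controls the remaining traces, because the tangential parts of the two wave operators add up to a definite quadratic form when the streams are supersonic. Hence the nonlinear permeable problem is solved by Picard iteration. It is a vortex sheet exactly when
\[
J[\varphi]=0 .
\]

We then study this scalar equation. Its linearization at the background is a Fourier multiplier $h$ with simple real zeros. We show that $J[\varphi]-h\varphi$ is small, and that near the zeros of $h$ it is skew-symmetric up to a term with one more derivative. This gives the nonlinear inequality
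\[
\RE\langle J[\varphi],M\varphi\rangle_s\ge c_0|\varphi|_{s+1}^2-C\|f\|_{s+1}^2
\]
for a fixed multiplier $M$, where the source $f$ carries the initial data. The loss of a derivative falls on $f$ only. A Galerkin approximation finishes the proof.

Several ingredients are borrowed. The closest to our viewpoint is \cite{MST}, where wave equations for the pressure yield a scalar equation for the front in the non-relativistic problem with constant coefficients. That paralinearization can replace Nash--Moser iteration was observed by H\"ormander \cite{H90} and developed by Alazard--Shao \cite{AS}; see Alazard--M\'etivier \cite{AMe} for the paralinearization of a Dirichlet--Neumann operator. The gain of a derivative for the outgoing mode is the mechanism of \cite{C04,CS04,CSW}. We obtain it by Taylor's decoupling \cite{Taylor} and H\"ormander's positive commutator argument \cite{H71}. Normal derivatives are recovered from the vorticity as in \cite{CS08,CSW}, traces are estimated by the multiplier of \cite{LLT}, and $M$ is modeled on Leray's separating operator. The use of Brouwer's theorem is classical \cite{Lions}. We have not found the permeable problem, or the coercive equation for the front that it yields, in the literature.

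The paper is organized as follows. In \S\,\ref{s2}, we state the theorem, introduce the permeable problem, and list the standard tools that we quote. The multipliers $h$ and $M$ are studied in \S\,\ref{s3}. We solve the permeable problem in \S\,\ref{s4} and prove the coercive estimate in \S\,\ref{s5}. The initial data are converted into a source term in \S\,\ref{s6}, and the proof is completed in \S\,\ref{s7}.

\section{Nonlinear Problems and the Main Theorem}\label{s2}

\subsection{Relativistic Vortex Sheets}

We rescale so that the speed of light is $1$. With $\Gamma=(1-|v|^2)^{-1/2}$, the equations are
\begin{equation}\label{euler}
\begin{aligned}
&\p_t\big((\rho+p)\Gamma^2-p\big)+\nabla\cdot\big((\rho+p)\Gamma^2v\big)=0,\\
&\p_t\big((\rho+p)\Gamma^2v\big)+\nabla\cdot\big((\rho+p)\Gamma^2v\otimes v\big)+\nabla p=0,
\end{aligned}
\end{equation}
where $p=p(\rho)$ is smooth and the sound speed $c=\sqrt{p'(\rho)}$ lies in $(0,1)$. A vortex sheet is a solution on the two sides of $\{x_2=\varphi(t,x_1)\}$ whose traces satisfy $p^+=p^-$ and $\p_t\varphi=v_2^\pm-v_1^\pm\p_1\varphi$. The background has density $\bar\rho$ and velocity $(\pm\bar v,0)$ in $\{\pm x_2>0\}$, with $0<\bar v<1$. We assume the stability condition of \cite{CSW}:
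\begin{equation}\label{stab}
\frac{\bar v}{\bar c}>\frac{\sqrt2}{\sqrt{1+\bar c^2}} .
\end{equation}
In particular, $\bar v>\bar c$.

Let $\sigma=\int_{\bar\rho}^\rho p'(r)(r+p(r))^{-1}dr$, which is the logarithm of the enthalpy up to a constant, and set
\[
D=\p_t+v\cdot\nabla,\qquad Y=\nabla+\Gamma^2vD,\qquad B=\Gamma^2(I+\Gamma^2v\otimes v).
\]
The components of \eqref{euler} along and orthogonal to the spacetime velocity $\Gamma(1,v)$ are
$c^{-2}\Gamma D\sigma+\p_t\Gamma+\nabla\cdot(\Gamma v)=0$ and $\Gamma D(\Gamma v)+Y\sigma=0$.
Since $D\Gamma=\Gamma^3v\cdot Dv$, system \eqref{euler} is equivalent for $C^1$ solutions to
\begin{equation}\label{sym}
c^{-2}D\sigma+Y\cdot v=0,\qquad BDv+Y\sigma=0 .
\end{equation}
This system is symmetric. It is hyperbolic because the Schur complement of $B$ in the matrix of $\p_t$ is $c^{-2}-|v|^2>0$.

\subsection{Reformulation and the Main Theorem}

The theorem is stated in the coordinates of \cite{CSW}. For $x_2\ge0$, write $\bU^\pm(t,x)=(\sigma,v)(t,x_1,\Phi^\pm(t,x))$. We require that $(\sigma,v)$ solve \eqref{sym} on each side, and that
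\begin{equation}\label{P}
\begin{aligned}
&\p_t\Phi^\pm+v_1^\pm\p_1\Phi^\pm-v_2^\pm=0,\qquad \pm\p_2\Phi^\pm\ge\tfrac12&&\text{if }x_2\ge0,\\
&\Phi^+=\Phi^-=\varphi,\qquad \sigma^+=\sigma^-&&\text{if }x_2=0,\\
&(\bU^\pm,\Phi^\pm)=(\bU_0^\pm,\Phi_0^\pm)&&\text{if }t=0.
\end{aligned}
\end{equation}
The background is $\bar\bU^\pm=(0,\pm\bar v,0)$, $\bar\Phi^\pm=\pm x_2$. The interior equations express $\p_t(\bU^\pm,\Phi^\pm)$ as a smooth function of $(\bU^\pm,\nabla\bU^\pm,\nabla\Phi^\pm)$. They therefore determine the formal time derivatives $(\bU_j^\pm,\Phi_j^\pm)$ at $t=0$ from the data. The only compatibility conditions that we need are
\begin{equation}\label{compat}
\Phi_j^+=\Phi_j^-,\qquad \sigma_j^+=\sigma_j^-\qquad\text{on }\{x_2=0\},\quad 0\le j\le\mu-1 .
\end{equation}

\begin{theorem}\label{main}
Let $T,R_0>0$, let $\mu\ge9$ be an integer, and assume \eqref{stab}. Suppose that $(\bU_0^\pm-\bar\bU^\pm,\Phi_0^\pm-\bar\Phi^\pm)$ is supported in $\{|x|\le R_0\}$, that its norm $\eps_0$ in $H^\mu(\R^2_+)$ is sufficiently small, and that \eqref{compat} holds. Then problem \eqref{P} has a solution on $[0,T]$ with
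\[
\|(\bU^\pm-\bar\bU^\pm,\Phi^\pm-\bar\Phi^\pm)\|_{H^{\mu-4}((0,T)\times\R^2_+)}+\|\varphi\|_{H^{\mu-3}((0,T)\times\R)}\le C\eps_0 .
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{CSW}. There $\mu\ge13$, the data $(\bU_0^\pm-\bar\bU^\pm,\varphi_0)$ are compactly supported and small in $H^{\mu+1/2}\times H^{\mu+1}$, and $\Phi_0^\pm-\bar\Phi^\pm$ is a compactly supported lifting of $\varphi_0$ that is small in $H^{\mu+3/2}$. The compatibility conditions of order $\mu$ include \eqref{compat}, and the solution is obtained in $H^{\mu-7}\times H^{\mu-6}$. The primary unknowns of \cite{CSW} are a smooth invertible function of $(\sigma,v)$, so the choice of unknowns does not affect the statement.
\end{remark}

For the proof we use the simpler coordinate $y=\pm(x_2-\varphi)$ and reflect the lower fluid. From now on,
\[
U^\pm=(\sigma^\pm,v^\pm)(t,x_1,y):=(\sigma,\ v_1\mp\bar v,\ \pm v_2)(t,x_1,\varphi\pm y)
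\]
denotes the perturbation, defined in $\Omega=\R^2\times\{y>0\}$. For $Z=(\sigma',v_1',v_2',n',m')$ near $0\in\R^5$, put $V=(\pm\bar v+v_1',v_2')$, evaluate $c,\Gamma,B$ at $(\sigma',V)$, and define
\begin{gather*}
D=\p_t+V_1\p_1+(V_2-n'V_1-m')\p_y,\qquad Y=(\p_1-n'\p_y,\ \p_y)+\Gamma^2VD,\\
L^\pm(Z)U=(A_0\p_t+A_1\p_1+A_2\p_y)U:=\big(c^{-2}D\sigma+Y\cdot v,\ BDv+Y\sigma\big).
\end{gather*}
With $a_\pm=\p_t\pm\bar v\p_1$, the vortex sheet problem reads
\begin{equation}\label{flat}
\begin{aligned}
&L^\pm(U^\pm,\pm\p_1\varphi,\pm\p_t\varphi)U^\pm=0&&\text{if }y>0,\\
&\sigma^+=\sigma^-,\qquad v_2^\pm\mp v_1^\pm\p_1\varphi=\pm a_\pm\varphi&&\text{if }y=0.
\end{aligned}
\end{equation}

Let $R=R_0+2T+6$, and fix $\theta(t,y)\in C_c^\infty$ with $\theta=1$ on $[-1,T]\times[0,R]$. Given $\varphi$ and $f$, set $J=(\sigma^+-\sigma^-)|_{y=0}$. The \emph{permeable problem} is
\begin{align}
&L^\pm(Z^\pm)U^\pm=f^\pm,\qquad Z^\pm=\theta\,\big(U^\pm,\ \pm\p_1\varphi,\ \pm(\p_t\varphi-J)\big)&&\text{if }y>0,\label{perm}\\
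&b^\pm:=n^\pm\cdot v^\pm=\pm(a_\pm\varphi-J),\qquad n^\pm=(\mp\theta\p_1\varphi,\ 1)&&\text{if }y=0,\label{bc}
\end{align}
with $U$ vanishing in the past. It reduces to \eqref{flat} when $J=0$, $f=0$, and $\theta=1$. The last entry of $Z^\pm$ is chosen so that \eqref{bc} gives $V_2-n'V_1-m'=\theta\,(b^\pm\mp(a_\pm\varphi-J))=0$ on the boundary. Thus
\begin{equation}\label{tang}
D\text{ is tangent to }\{y=0\},\qquad A_2|_{y=0}=\begin{pmatrix}0&n^{\mathsf T}\\ n&0\end{pmatrix}.
\end{equation}

\subsection{Weighted Sobolev Spaces and Standard Tools}

We fix $s=\mu-4\ge5$. Constants may depend on $T,R_0,\mu$, the pressure law, and the background. We use the norms
\[
\|u\|_r=\|e^{-t}u\|_{H^r(\Omega)},\qquad |u|_r=\|e^{-t}u\|_{H^r(\R^2)},
\]
and write $H^r$ for these weighted spaces. For a function on $\Omega$, $|u|_r$ refers to its trace. The scalar product of $|\cdot|_r$ is $\langle\cdot,\cdot\rangle_r$. The norm $\|u\|_{r,\tan}$ counts derivatives in $(t,x_1)$ only.

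Let $\xi=(\xi_0,\eta)$ be dual to $(t,x_1)$, and put $\tau=1+\ii\xi_0$ and $\lambda=(|\tau|^2+\eta^2)^{1/2}$. A multiplier $m(\tau,\eta)$ acts on the Fourier transform of $e^{-t}u$, and the operator is also denoted by $m$. Thus $\p_t=\tau$ and $\p_1=\ii\eta$. Homogeneous symbols are defined for all $\RE\tau\ge0$ and are restricted to $\RE\tau=1$ when used as multipliers.

Besides the usual trace, product, and composition theorems in Sobolev spaces, we quote two sets of facts. The first is the linear theory of dissipative boundary problems \cite{Rauch,Secchi}.

\begin{itemize}
\item[(L)] Consider a symmetric hyperbolic system in a half-space, with smooth coefficients that are constant outside a compact set. Suppose that the boundary matrix has constant rank on the boundary, and that the boundary values are required to lie in a fixed maximal nonnegative subspace. For each source in $C_c^\infty(\overline\Omega)$, there is a unique smooth solution vanishing in the past, and it propagates at finite speed.
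\end{itemize}

The second is the paradifferential calculus on $\R^2$, in unweighted spaces; see \cite[Chapters 5--6]{Met} and \cite[Chapter 2]{BCD}. Let $S^m_k$ be the class of symbols of order $m$ that are smooth in $\xi$ and $W^{k,\infty}$ in $x'=(t,x_1)$. Operator norms below are bounded by the corresponding seminorms.

\begin{itemize}
\item[(P1)] If $a\in S_0^m$, then $T_a$ has order $m$. For a symbol $b$ independent of $x'$, $T_b$ is the multiplier $b$, and $T_aT_b=T_{ab}$.
\item[(P2)] If $a\in S_1^m$ and $b\in S_1^{m'}$, then $T_aT_b-T_{ab}$ has order $m+m'-1$, and $T_a^*-T_{a^*}$ has order $m-1$. For symbols of regularity $2$, $T_aT_b-T_{ab-\ii\p_\xi a\cdot\p_{x'}b}$ has order $m+m'-2$.
\item[(P3)] For functions $a,u$ and integers $k,r\ge1$,
\[
\|au-T_au-T_ua\|_{H^{r+k}}\lesssim\|a\|_{W^{k,\infty}}\|u\|_{H^r},\qquad \|au-T_au\|_{H^k}\lesssim\|a\|_{W^{k,\infty}}\|u\|_{L^2}.
\]
If $F$ is smooth and $u$ is bounded in $W^{1,\infty}$, then $\|F(u)-F(0)-T_{F'(u)}u\|_{H^{r+1}}\lesssim\|u\|_{H^r}$.
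\item[(P4)] If $m(\xi)$ is a symbol of order $k\in[0,1]$ and $e\in W^{2,\infty}$, then $[m,e]$ maps $L^2$ to $H^{1-k}$ and $H^{k-1}$ to $L^2$.
\end{itemize}

\section{Constant Coefficient Problem}\label{s3}

At $Z=0$, the equations $L^\pm U^\pm=0$ imply $\p_y^2\sigma^\pm=\Lambda_\pm^2\sigma^\pm$ and $\bG^2a_\pm v_2^\pm=-\p_y\sigma^\pm$, where
\begin{equation}\label{Lam2}
\Lambda_\pm^2=\bG^2\big(\bar c^{-2}a_\pm^2-(\ii\eta\pm\bar v\tau)^2\big)=(\bar c^{-2}-1)\bG^2a_\pm^2+\tau^2+\eta^2 .
\end{equation}
Using principal square roots, we take
\begin{equation}\label{Lam}
\Lambda_\pm=C_0\sqrt{\tau\pm\ii k_1\eta}\,\sqrt{\tau\pm\ii k_2\eta},\qquad
k_1=\frac{\bar v-\bar c}{1-\bar v\bar c},\quad k_2=\frac{\bar v+\bar c}{1+\bar v\bar c},
\end{equation}
with $C_0=\bG\bar c^{-1}\sqrt{1-\bar v^2\bar c^2}$. Note that $0<k_1<\bar v<k_2$. Also $\RE\Lambda_\pm\ge C_0\RE\tau$, because $\RE(\sqrt\alpha\sqrt\beta)\ge\sqrt{\RE\alpha\RE\beta}$ in the right half-plane.

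Decaying solutions satisfy $\p_y\sigma^\pm=-\Lambda_\pm\sigma^\pm$. Inserting this in the linearization of \eqref{bc} gives $J=h\varphi$, where
\[
h=\frac{\bG^2\Delta}{K},\qquad \Delta=a_+^2\Lambda_-+a_-^2\Lambda_+,\qquad K=\Lambda_+\Lambda_-+\bG^2(a_+\Lambda_-+a_-\Lambda_+).
\]
Here $\Delta$ is the factor of the Lopatinski\u{\i} determinant of \cite{CSW} that carries its roots.

\begin{proposition}\label{symbol}
Assume \eqref{stab}. For $\RE\tau\ge0$, we have $|K|\gtrsim\lambda^2$ and $\RE\tau\lesssim|h|\lesssim\lambda$. There exist $\kappa_0<k_1^2$ and a smooth homogeneous cut-off $\chi\ge0$ of degree $0$, supported in $\{|\tau|^2<\kappa_0\eta^2\}$, such that $|h|\gtrsim\lambda$ where $\chi\ne1$, and
\[
M:=h+\lambda^2\chi\RE h
\]
satisfies, on $\RE\tau=1$,
\begin{equation}\label{M}
\RE(h\overline M)\gtrsim\lambda^2,\qquad |M|\lesssim\lambda(1+|\eta|).
\end{equation}
Moreover, $\RE h$ is a symbol of order $0$ on each closed subcone of $\mathcal C:=\{|\tau|<k_1|\eta|\}$.
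\end{proposition}

\begin{proof}
By homogeneity, we may work on the compact hemisphere $\{\lambda=1,\ \RE\tau\ge0\}$.

\step{1} Since $a_\pm$ is a convex combination of $\tau\pm\ii k_1\eta$ and $\tau\pm\ii k_2\eta$, formula \eqref{Lam} gives $\RE(a_\pm/\Lambda_\pm)\ge0$. Hence
$K=\Lambda_+\Lambda_-(1+\bG^2a_+/\Lambda_++\bG^2a_-/\Lambda_-)\neq0$ when $\Lambda_+\Lambda_-\ne0$.
If $\Lambda_\pm=0$, then $K=\bG^2a_\pm\Lambda_\mp\ne0$.

\step{2} If $\eta=0$, then $\Delta=2C_0\tau^3\ne0$. Otherwise, write $\tau=\ii z\eta$. By \eqref{Lam2},
\begin{gather}
\Delta\cdot(a_+^2\Lambda_--a_-^2\Lambda_+)=-4\bar v\eta^6\,zP(z^2),\label{prod}\\
P(X)=(\bar c^{-2}-1)\bG^2(\bar v^2-X)^2-2(1-X)(X+\bar v^2).\notag
\end{gather}
Condition \eqref{stab} says exactly that $P(0)>0$. Since $P(\bar v^2)<0<P(1)$, the polynomial $zP(z^2)$ has five simple real roots.

Suppose that $\Delta=0$. Then $z$ is real. Neither $a_+$ nor $a_-$ vanishes, since $a_\pm=0$ would give $\Delta=a_\mp^2\Lambda_\pm\neq0$. Thus $a_\pm^2<0$, and $\Lambda_+$ is a negative multiple of $\Lambda_-$. They cannot both vanish. By \eqref{Lam}, a nonzero $\Lambda_\pm$ is either positive, or imaginary with $\IM\Lambda_\pm$ of the sign of $\eta(z\pm k_1)$. Hence both are imaginary, and $|z|<k_1$.

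\step{3} In $\mathcal C$, we have $\Lambda_\pm=\pm\ii\eta C_0\sqrt{(k_1\pm z)(k_2\pm z)}$. Therefore $h=\ii\eta\,\hat h(z)$, where $\hat h$ is holomorphic and is real for real $z$. Its zeros are simple by \eqref{prod}. It follows that $\RE h=h_1\RE\tau$, where $h_1$ is smooth and homogeneous of degree $0$, and $h_1=\hat h'(z)\neq0$ at the zeros of $h$. This proves $|h|\gtrsim\RE\tau$.

Choose $\kappa_0$ and $\chi$ so that $\chi=1$ near these finitely many zeros. The homogeneous function $|h|^2+\lambda^2\chi h_1^2$ is positive on the hemisphere and equals $\RE(h\overline M)$ on $\RE\tau=1$. Finally, $\lambda\lesssim|\eta|$ on $\supp\chi$, which gives the bound for $M$.
\end{proof}

\section{Well-posedness for the Permeable Problem}\label{s4}

Set $E_r(U)=\|U\|_r+|\sigma|_r+|\p_y\sigma|_{r-1}$, summed over the two sides. The aim of this section is the following result.

\begin{theorem}\label{wp}
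There exist $\eps_1,\eps_2>0$ with the following property. If $\varphi$ and $f$ vanish for $t\le-1$ and $|\varphi|_{s+1}+\|f\|_s\le\eps_2$, then problem \eqref{perm}--\eqref{bc} has a solution $U[\varphi]$ that vanishes for $t\le-1$ and satisfies
\begin{equation}\label{Es}
E_s(U)\lesssim|\varphi|_{s+1}+\|f\|_s .
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(a)] If $\varphi\in H^{s+3}$ and $f\in H^{s+2}$, then $E_{s+2}(U)<\infty$.
\item[\rm(b)] If $U'$ solves the problem for $t<t_1$ and $E_s(U')\le\eps_1$, then $U'=U$ for $t<t_1$.
\item[\rm(c)] For fixed $f$, the map $\varphi\mapsto J[\varphi]$ is weakly sequentially continuous from $H^{s+1}$ to $H^s$.
\end{itemize}
\end{theorem}

\subsection{The Linear Estimate}

For given $\varphi$, condition \eqref{bc} is affine in $U$. Let $U'$ be a smooth function that satisfies it and has bounded support on bounded time intervals. Let $Z$ be formed from $U'$ as in \eqref{perm}. Then \eqref{tang} holds, and $\|Z\|_r\lesssim E_r(U')+|\varphi|_{r+1}$.

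\begin{lemma}\label{lin}
Let $\varphi,f\in C_c^\infty$, and let $\eps':=E_s(U')+|\varphi|_{s+1}$ be small. Then $L^\pm(Z^\pm)U^\pm=f^\pm$ with \eqref{bc} has a smooth solution vanishing in the past. It satisfies \eqref{Es}. If $\|f\|_s\le1$, it also satisfies
\begin{equation}\label{tame}
E_{s+2}(U)\lesssim|\varphi|_{s+3}+\|f\|_{s+2}+(|\varphi|_{s+1}+\|f\|_s)E_{s+2}(U').
\end{equation}
\end{lemma}

\begin{proof}
The proof has five steps.

\step{1} \emph{Existence.} Fix $\vartheta(y)\in C_c^\infty([0,1))$ with $\vartheta(0)=1$. Subtracting $\pm\vartheta a_\pm\varphi$ from $v_2^\pm$ makes the boundary condition homogeneous: $b^\pm=\mp J$. It has constant coefficients in the unknowns $(\sigma,v_1,n\cdot v)$. By \eqref{tang}, the boundary matrix has rank four and two negative eigenvalues. Its quadratic form on the prescribed subspace, which has codimension two, is
\[
-2(\sigma^+b^++\sigma^-b^-)=2J^2\ge0 .
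\]
Thus (L) applies.

For large $t$ the problem is homogeneous with constant coefficients. The energy of each tangential derivative is then nonincreasing, the vorticity of Step 2 is transported, and these quantities determine the normal derivatives as in Step 4. Hence all the weighted norms of $U$ are finite.

For $r\in\{s,s+2\}$, set
\[
\mathcal R_r=\|f\|_r+\eps'E_r(U)+(E_s(U)+\|f\|_s)(E_r(U')+|\varphi|_{r+1}).
\]
All products and commutators below are bounded by $\mathcal R_r$, by the Moser inequalities and the embedding $H^s(\Omega)\subset W^{3,\infty}$.

\step{2} \emph{Two derived equations.} Apply $D$ to the first equation, and subtract $Y\cdot B^{-1}$ applied to the second. The second derivatives of $v$ cancel, and the principal part is $(c^{-2}D^2-Y\cdot B^{-1}Y)\sigma$. Divide by the coefficient of $\p_y^2$ and differentiate tangentially. For $u=\p^\alpha\sigma^\pm$ with $|\alpha|\le r-1$, we obtain
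\begin{equation}\label{wave}
\p_y^2u-\Lambda_\pm^2u=\sum_{i,j\in\{t,1,y\}}e_{ij}\p_i\p_ju+F,\qquad \|F\|_0\lesssim\mathcal R_r .
\end{equation}
Here $e=e(Z)$ is real and symmetric, $e(0)=0$, and $e_{yy}=0$.

Next define the vorticity $\varpi=\sum_k(B_{2k}Y_1-B_{1k}Y_2)v_k$. Apply $Y_1$ and $Y_2$ to the last two equations so that the second derivatives of $\sigma$ cancel. This gives $\|D\varpi\|_{r-1}\lesssim\mathcal R_r$. Since $D$ is tangent to the boundary, the weighted energy estimate for $D$, applied to all derivatives of $\varpi$, yields
\begin{equation}\label{vort}
\|\varpi\|_{r-1}\lesssim\mathcal R_r .
\end{equation}

\step{3} \emph{Tangential derivatives.} If $W=(\sigma,v)$ solves $L(Z)W=F$, then multiplication by $e^{-2t}W$ and \eqref{tang} give
\begin{equation}\label{fried}
c_0\|W\|_0^2\le\langle\sigma,n\cdot v\rangle_0+\|F\|_0\|W\|_0
\end{equation}
for some $c_0>0$. The same holds with all integrals restricted to $t<t_1$.

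Take $W=\p^\alpha U^\pm$, with $\p^\alpha$ tangential and $|\alpha|\le r$. Then $\|F\|_0\lesssim\mathcal R_r$. Also $|n\cdot\p^\alpha v-\p^\alpha b|_0\lesssim\mathcal R_r$, because this commutator involves at most $r-1$ derivatives of the trace of $v_1$. By \eqref{bc},
\[
\sum_\pm\langle\p^\alpha\sigma^\pm,\p^\alpha b^\pm\rangle_0=-|\p^\alpha J|_0^2+\sum_\pm\pm\langle\p^\alpha\sigma^\pm,a_\pm\p^\alpha\varphi\rangle_0 .
\]
Consequently,
\begin{equation}\label{tan}
\|U\|_{r,\tan}^2+|J|_r^2\lesssim E_r(U)\,(|\varphi|_{r+1}+\mathcal R_r).
\end{equation}

\step{4} \emph{Normal derivatives.} At $Z=0$, the equations express $\p_y\sigma$ and $\p_yv_2$ through $f$ and tangential derivatives, while $\varpi=\bG^4((\p_1\pm\bar v\p_t)v_2-\p_yv_1)$. Thus $\p_yU$ is a constant linear combination of $\p_tU$, $\p_1U$, $f$, and $\varpi$, plus terms $O(Z)\p U$. Induction on the number of normal derivatives and \eqref{vort} give
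\begin{equation}\label{nor}
\|U\|_r\lesssim\|U\|_{r,\tan}+\mathcal R_r .
\end{equation}

\step{5} \emph{Traces.} Multiply \eqref{wave} by $e^{-2t}\p_yu$ and integrate by parts. We find
\[
\int_{y=0}e^{-2t}\big(|\p_yu|^2+Q_\pm(u)\big)\lesssim\|U\|_r^2+\mathcal R_r^2+\eps'E_r(U)^2,
\]
where $Q_\pm(u)=\bG^2\big(\bar c^{-2}(\p_tu\pm\bar v\p_1u)^2-(\p_1u\pm\bar v\p_tu)^2\big)$. Each form is indefinite, but their sum
\[
Q_+(u)+Q_-(u)=2\bG^2\big((\bar c^{-2}-\bar v^2)(\p_tu)^2+(\bar v^2\bar c^{-2}-1)(\p_1u)^2\big)
\]
is positive definite because $\bar v>\bar c$. Add the inequalities for the two sides, and use $\sigma^-=\sigma^+-J$ on the boundary. Together with $|\sigma|_0\lesssim\|U\|_1$, this gives
\[
E_r(U)^2\lesssim\|U\|_r^2+|J|_r^2+\mathcal R_r^2+\eps'E_r(U)^2 .
\]
By \eqref{tan} and \eqref{nor}, we conclude that $E_r(U)\lesssim|\varphi|_{r+1}+\mathcal R_r$. Taking $r=s$ and absorbing the small terms proves \eqref{Es}. Taking $r=s+2$ then proves \eqref{tame}.
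\end{proof}

\subsection{Proof of Theorem \ref{wp}}

First let $\varphi,f\in C_c^\infty$. Start from $U_0^\pm=(0,0,\pm\vartheta a_\pm\varphi)$, which satisfies \eqref{bc}, and obtain $U_{k+1}$ from Lemma \ref{lin} with $U'=U_k$. If $\eps_2$ is small, every iterate satisfies \eqref{Es}. By \eqref{tame}, $E_{s+2}(U_k)\lesssim|\varphi|_{s+3}+\|f\|_{s+2}$ uniformly in $k$.

The difference $W_k=U_{k+1}-U_k$ satisfies the homogeneous boundary condition and
\[
L(Z_k)W_k=(L(Z_{k-1})-L(Z_k))U_k .
\]
Hence \eqref{fried} gives
\[
\|W_k\|_0+|J(W_k)|_0\le C\eps_2\big(\|W_{k-1}\|_0+|J(W_{k-1})|_0\big).
\]
The iterates converge to a solution with the same bounds. The same difference estimate on $\{t<t_1\}$ proves (b), and shows that $U=0$ as long as the data vanish.

For general data, approximate $(\varphi,f)$ by functions in $C_c^\infty$ and extract a weak limit. Local compactness allows passage to the limit in the equations. This proves existence and (a). Finally, if $\varphi_k\rightharpoonup\varphi$, the same compactness and (b) identify every weak limit point of $U[\varphi_k]$ with $U[\varphi]$. This proves (c). \qed

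\section{Basic Energy Estimate for the Front}\label{s5}

We now prove the estimate on which the construction of the front rests.

\begin{theorem}\label{coer}
Assume \eqref{stab}. There exist $\eps,c_0,C>0$ such that, if $\varphi\in H^{s+3}$ and $f\in H^{s+2}$ vanish for $t\le-1$ and $|\varphi|_{s+1}+\|f\|_{s+1}\le\eps$, then
\[
\RE\langle J[\varphi],M\varphi\rangle_s\ge c_0|\varphi|_{s+1}^2-C\|f\|_{s+1}^2 .
\]
\end{theorem}

Throughout this section, $\varphi$ and $f$ are as in the theorem and $U=U[\varphi]$. By Theorem \ref{wp}(a), $U\in H^{s+2}$, which justifies all integrations by parts.

\subsection{Estimate at All Frequencies}

We first show that the Dirichlet--Neumann relation for \eqref{wave} is close to the one with constant coefficients.

\begin{lemma}\label{DN}
Let $u\in H^3$ solve the equation in \eqref{wave}, with $e$ real and symmetric, $e_{yy}=0$, and $\|e\|_{W^{2,\infty}}\le\eps$. Put $N=\|u\|_1+|u|_1+|\p_yu|_0$. For every $\delta>0$ and for $\eps$ small depending on $\delta$,
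\[
|\p_yu+\Lambda_\pm u|_0^2\le\delta N^2+C_\delta N\|F\|_0 .
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_\pm$, and replace $u$ by $e^{-t}u$, so that all norms are unweighted. In the terms containing $e$, this changes $F$ by $O(\eps N)$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$, and $\mathcal E$ for any quantity bounded by $C_\delta(\eps N^2+N\|F\|_0)$. Choose smooth homogeneous cut-offs with $\pi_0^2+\pi_1^2=1$, such that $|\Lambda|\le2\delta\lambda$ on $\supp\pi_0$ and $|\Lambda|\ge\delta\lambda$ on $\supp\pi_1$.

\step{1} \emph{The perturbation.} Let $V=\pi_0u$ or $V=\pi_1u$. By (P4) and $e_{yy}=0$,
\[
r:=\p_y^2V-\Lambda^2V=\sum\p_i(e_{ij}\p_jV)+F',\qquad \|F'\|_0\le C_\delta\eps N+\|F\|_0 .
\]
Let $X$ be $\p_y$ or $\ii l$, where $l(\xi)$ is a real symbol of order $1$. Then $X$ is skew-adjoint up to boundary terms. Since $e$ is real and symmetric, integration by parts gives
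\begin{equation}\label{skew}
\RE(r,XV)=\tfrac12\sum([X,e_{ij}]\p_jV,\p_iV)+\mathcal E=\mathcal E .
\end{equation}
Similarly, $(r,V)=\mathcal E$. If $g(\xi)$ is a real symbol of order $\frac12$, we integrate by parts and commute one factor $g$ with $e$. By (P4),
\begin{equation}\label{half}
|(r,g^2V)|\le C\eps\|g\,\p V\|_0^2+\mathcal E .
\end{equation}

\step{2} \emph{Away from glancing points.} Let $V=\pi_1u$. Near $\supp\pi_1$, $\Lambda$ is smooth up to $\RE\tau=0$. Near each point of the hemisphere there, either $\RE\Lambda>0$, or $\Lambda$ is imaginary on $\RE\tau=0$ and $\RE\Lambda/\RE\tau\ge C_0$ is smooth. Hence, on $\RE\tau=1$, we can write $\Lambda=g^2+\ii l$ near $\supp\pi_1$, with $g$ and $l$ as in Step 1.

The functions $w_\pm=\p_yV\pm\Lambda V$ satisfy $\p_yw_\pm\mp\Lambda w_\pm=r$. Pairing with $w_\pm$ and using \eqref{skew}--\eqref{half}, we obtain
\[
\Big|\tfrac12|w_\pm|_0^2\pm\|gw_\pm\|_0^2\Big|\le C\eps\|g\,\p V\|_0^2+\mathcal E .
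\]
Since $|\Lambda|\ge\delta\lambda$, we have $\|g\,\p V\|_0\le C_\delta(\|gw_+\|_0+\|gw_-\|_0)$. For small $\eps$, the two inequalities thus give $\|g\,\p V\|_0^2\le C_\delta N^2+\mathcal E$. The one for $w_+$ now gives $|w_+|_0^2\le\mathcal E$.

\step{3} \emph{Near glancing points.} Let $V=\pi_0u$. The implicit constants in this step do not depend on $\delta$. On $\supp\pi_0$, we have $C_0\le|\Lambda|\le2\delta\lambda$, so that $|V|_0+|\Lambda V|_0\lesssim\delta N$. Pairing $r$ with $V$ gives
\[
\|\p_yV\|_0^2\le|(\Lambda^2V,V)|+|\p_yV|_0|V|_0+\mathcal E\lesssim\delta N^2+\mathcal E .
\]
Now pair $r$ with $\p_yV$. The real part of $\Lambda^2$ contributes only a boundary term, and $|\IM\Lambda^2|\lesssim\lambda$ on $\RE\tau=1$. Hence
\[
|\p_yV|_0^2\lesssim|\Lambda V|_0^2+N\|\p_yV\|_0+\mathcal E\lesssim\delta^{1/2}N^2+\mathcal E .
\]
Adding the results of Steps 2 and 3 and renaming $\delta$ proves the lemma.
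\end{proof}

\begin{proposition}\label{all}
For every $\delta>0$ and for $\eps$ small depending on $\delta$,
\[
|J-h\varphi|_s\le\delta|\varphi|_{s+1}+C_\delta\|f\|_s .
\]
\end{proposition}

\begin{proof}
Multiply the momentum equation by $n^{\mathsf T}B^{-1}$ and restrict it to $y=0$. Since $D$ is tangential, $n\cdot Dv=Db-(Dn)\cdot v$. Comparing the coefficients with their values at $Z=0$, we get
\[
|\bG^2a_\pm b^\pm+\p_y\sigma^\pm|_{s-1}\lesssim\eps|\varphi|_{s+1}+\|f\|_s .
\]
Apply Lemma \ref{DN} to \eqref{wave} with $r=s$, noting that $\mathcal R_s\lesssim\eps|\varphi|_{s+1}+\|f\|_s$ by \eqref{Es}. With \eqref{bc}, it follows that
\[
\Lambda_\pm\sigma^\pm=\pm\bG^2a_\pm(a_\pm\varphi-J)+q_\pm,\qquad |q_\pm|_{s-1}\le\delta|\varphi|_{s+1}+C_\delta\|f\|_s .
\]
Multiply by $\Lambda_\mp$ and subtract. The result is $K(J-h\varphi)=\Lambda_-q_+-\Lambda_+q_-$, and $|K|\gtrsim\lambda^2$.
\end{proof}

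\subsection{Estimate near the Roots}

In this subsection and the next, $U,f,\varphi,J$ stand for their products with $e^{-t}$, and the norms are unweighted. Thus $\p_t$ is replaced by $\tau$, and
\[
Z^\pm=\theta e^t(U^\pm,\pm\zeta),\qquad\zeta=(\p_1\varphi,\ \tau\varphi-J).
\]
Both $U$ and $Z$ are $O(\eps)$ in $W^{3,\infty}$. We write $u\approx u'$ if
\[
\|u-u'\|_{s+1,\tan}\lesssim\eps|\varphi|_{s+1}+\|f\|_{s+1},
\]
and use the same notation, with $|\cdot|_{s+1}$, on the boundary. By \eqref{Es}, an operator of order $-1$ and size $O(\eps)$ sends each of $U$, $\zeta$, and $\sigma|_{y=0}$ to a term $\approx0$. All symbols below differ by $O(\eps)$ from symbols independent of $x'$. By (P1), the remainders in (P2) therefore have size $O(\eps)$.

\begin{proposition}\label{root}
There is a real symbol $\nu_*$ of order $1$, of size $O(\eps)$ in $S^1_1$, such that
\[
\chi(J-h\varphi)\approx T_{\ii\nu_*}\varphi .
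\]
\end{proposition}

\begin{proof}
Fix a smooth function $\kappa(y)$ with $\kappa'>0$ bounded and $\kappa_0<\kappa(0)<\kappa(\infty)<k_1^2$. Put
\[
\varsigma=\kappa(y)-|\tau|^2/\eta^2,\qquad F=e^{-1/\varsigma}\,\mathbf 1_{\{\varsigma>0\}},\qquad G=F/\varsigma,\qquad F_1=F/\varsigma^2 .
\]
The last three functions are multipliers of order $0$, uniformly in $y$. Let $\chi_1$ be a homogeneous cut-off that is supported in $\mathcal C$ and equals $1$ near $\{|\tau|^2\le\kappa(\infty)\eta^2\}$. Symbols defined only in $\mathcal C$, including $\varsigma$, are tacitly multiplied by $\chi_1$. By (P2), this produces only terms $\approx0$ once $F$ is applied. In Steps 1--3 we treat one side and omit $\pm$.

\step{1} \emph{Paralinearization.} By (P3), applied for each $y$,
\[
A_j(Z)\p_jU\approx T_{A_j(Z)}\p_jU+T_{\p_jU}\big(A_j(Z)-A_j(0)\big).
\]
In the last term, (P3) allows us to replace $A_j(Z)-A_j(0)$ by $T_{A_j'(Z)}Z$, and then $Z$ by $T_{\theta e^t}(U,\pm\zeta)$. With $\mathcal A=\tau A_0+\ii\eta A_1$, we obtain
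\begin{equation}\label{para}
T_{A_2}\p_yU+T_{\mathcal A}U+T_{C_1}U+T_{C_2}\zeta\approx0 .
\end{equation}
The matrices $C_1,C_2$ are $O(\eps)$ in $W^{2,\infty}(\Omega)$ and are supported in $\supp\theta$.

\step{2} \emph{The outgoing mode.} At $Z=0$,
\[
\det(\mathcal A+\omega A_2)=\bG^4a(\Lambda^2-\omega^2),
\]
and $a\Lambda\ne0$ in $\mathcal C$. Thus $\omega=\Lambda$ is a simple root. For small $Z$, it continues to a smooth homogeneous root $\omega(Z,\tau,\eta)\neq0$ on $\supp\chi_1$, with a left null vector $\ell=(1,\ell')$. The matrices are real, so $\omega$ is imaginary and $\ell$ is real when $\RE\tau=0$. At $Z=0$, we have $\ell_2'=-\Lambda/(\bG^2a)$.

We seek a row $\ell_{-1}$ of order $-1$ and a scalar $\omega_0$ of order $0$ such that $w_0=T_{\ell+\ell_{-1}}T_{A_2}U$ satisfies a scalar equation. Compute $(\p_y-T_{\omega+\omega_0})w_0$ from \eqref{para} and (P2). The symbol of order $1$ acting on $U$ is $-\ell(\mathcal A+\omega A_2)=0$. The symbol of order $0$ is
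\begin{equation}\label{sub}
S-\ell_{-1}(\mathcal A+\omega A_2)-\omega_0\,\ell A_2 .
\end{equation}
Here $S$ collects the terms containing $C_1$ or a first derivative of $Z$. It does not depend on $(\ell_{-1},\omega_0)$, and it is $O(\eps)$ together with two derivatives in $(x',y)$.

The symmetric matrix $\mathcal A+\omega A_2$ has rank two, and its rows annihilate $\ell^{\mathsf T}$. On the other hand, $\ell A_2\ell^{\mathsf T}\ne0$, since it equals $2\ell_2'$ at $Z=0$. Hence $(\ell_{-1},\omega_0)\mapsto\ell_{-1}(\mathcal A+\omega A_2)+\omega_0\ell A_2$ is onto. A smooth homogeneous right inverse gives symbols $\ell_{-1},\omega_0$ of size $O(\eps)$ for which \eqref{sub} vanishes.

The remaining source is $-T_{\ell C_2}\zeta$. Since $\zeta$ does not depend on $y$, it is removed by the correction
\[
w=w_0-T_{\ell C_2/\omega}\,\zeta,
\]
whose symbol has order $-1$. Finally, $\RE(\omega-\Lambda)$ vanishes both for $\RE\tau=0$ and for $Z=0$, so on $\RE\tau=1$ it has order $0$ and size $O(\eps)$. We have shown that
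\begin{equation}\label{out}
F\,(\p_y-\Lambda-T_{\ii\nu+\omega_1})w\approx0,\qquad \|w\|_{s,\tan}\lesssim|\varphi|_{s+1}+\|f\|_s .
\end{equation}
Here $\nu$ is real of order $1$ and $\omega_1$ has order $0$. Both are $O(\eps)$ and are supported in a fixed strip $\{y\le R'\}$.

\step{3} \emph{Gain of one derivative.} We have $\p_yF=\kappa'F_1$ and $\p_\xi F=F_1\p_\xi\varsigma$. By \eqref{out} and (P2), $W=Fw$ satisfies
\[
(\p_y-\Lambda-T_{\ii\nu+\omega_1})W\approx(\kappa'+T_e)F_1w,\qquad e=\p_\xi\varsigma\cdot\p_{x'}\nu .
\]
The symbol $e$ has order $0$ and size $O(\eps)$. Take the scalar product with $W$ in $L^2(\R_+;H^{s+1})$. Since $\RE\Lambda\ge C_0$, $\nu$ is real, and $F_1F=G^2$, we obtain for small $\eps$
\[
|W|_{s+1}^2+\int_0^\infty\kappa'|Gw(y)|_{s+1}^2\,dy
\lesssim\int_0^{R'}\big|\langle T_eF_1w,Fw\rangle_{s+1}\big|\,dy+(\eps|\varphi|_{s+1}+\|f\|_{s+1})^2 .
\]
Because $F=\varsigma G$ and $\varsigma F_1=G$,
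\begin{align*}
|\langle T_eF_1w,Fw\rangle_{s+1}|&=|\langle T_eGw+[\varsigma,T_e]F_1w,\ Gw\rangle_{s+1}|\\
&\lesssim\eps|Gw(y)|_{s+1}^2+\eps|w(y)|_s|Gw(y)|_{s+1}.
\end{align*}
As $\kappa'\gtrsim1$ on $[0,R']$, the terms containing $Gw$ are absorbed, and \eqref{out} controls what is left. Hence $Fw|_{y=0}\approx0$. Since $F\gtrsim1$ on $\supp\chi$, it follows that
\begin{equation}\label{gain}
T_qw|_{y=0}\approx0\qquad\text{for every symbol $q$ of order $0$ supported in }\supp\chi .
\end{equation}

\step{4} \emph{The boundary relation.} By \eqref{tang}, $T_{A_2}U=(T_n\cdot v,\ T_n\sigma)$ on $y=0$. Paralinearize the product in $b^\pm=n^\pm\cdot v^\pm$ by (P3). Then \eqref{bc} becomes
\[
T_{n^\pm}\cdot v^\pm\approx\pm(T_{\alpha_\pm}\varphi-J),\qquad \alpha_\pm=\tau+\ii V_1^\pm\eta .
\]
In particular, the trace of $T_{A_2}U$ is bounded in $H^s$ by $C(|\varphi|_{s+1}+\|f\|_{s+1})$, so the corrections of order $-1$ in $w$ are $\approx0$ on the boundary. With $I_\pm=-1/(\ell'_\pm\cdot n^\pm)$, we get
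\[
w^\pm|_{y=0}\approx\pm\chi_1(T_{\alpha_\pm}\varphi-J)-T_{1/I_\pm}\sigma^\pm .
\]
At $Z=0$, $I_\pm=\bG^2a_\pm/\Lambda_\pm$ has nonnegative real part. Thus $1+I_++I_-\neq0$ for small $Z$. Apply \eqref{gain} with $q=\pm\chi I_\pm/(1+I_++I_-)$ and add the two results. By (P2) and $J=\sigma^+-\sigma^-$,
\[
\chi J\approx T_{\chi h_Z}\varphi,\qquad h_Z=\frac{I_+\alpha_++I_-\alpha_-}{1+I_++I_-}.
\]
The symbol $h_Z$ equals $h$ when $Z=0$ and is imaginary when $\RE\tau=0$. Hence, on $\RE\tau=1$, $\chi\RE(h_Z-h)$ has order $0$ and size $O(\eps)$. The proposition follows with $\nu_*=\chi\IM(h_Z-h)$.
\end{proof}

\subsection{Proof of Theorem \ref{coer}}

Let $m=\chi_1\RE h$, which is a real symbol of order $0$. By the definition of $M$,
\[
\langle J,M\varphi\rangle_s=\langle h\varphi,M\varphi\rangle_s+\langle J-h\varphi,h\varphi\rangle_s+\langle\chi(J-h\varphi),m\varphi\rangle_{s+1}.
\]
By \eqref{M}, the real part of the first term is at least $c_1|\varphi|_{s+1}^2$ for some $c_1>0$. By Proposition \ref{all}, the second term is at most $C(\delta|\varphi|_{s+1}+C_\delta\|f\|_s)|\varphi|_{s+1}$ in absolute value. Since $m$ and $\nu_*$ are real, (P2) gives
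\[
|\RE\langle T_{\ii\nu_*}\varphi,m\varphi\rangle_{s+1}|\lesssim\eps|\varphi|_{s+1}^2 .
\]
By Proposition \ref{root}, the real part of the third term is therefore $O\big((\eps|\varphi|_{s+1}+\|f\|_{s+1})|\varphi|_{s+1}\big)$. Choosing first $\delta$ and then $\eps$ small completes the proof. \qed

\section{Construction of the Approximate Solution}\label{s6}

We now prolong the initial data to negative times, at the cost of a source term.

\begin{lemma}\label{app}
Under the hypotheses of Theorem \ref{main}, there exist $U^a$, $\varphi^a$, and $f$, supported in $\{|t|\le1,\ y\le R_0+3\}$, such that
\[
\|U^a\|_{s+3}+|\varphi^a|_{s+4}+\|f\|_{s+2}\lesssim\eps_0 .
\]
The pair $(U^a,\varphi^a)$ satisfies the boundary conditions in \eqref{flat} and takes the given initial values, written in the coordinate $y$. Moreover, $f=0$ for $t>0$, and
\[
L^\pm(U^{a\pm},\pm\p_1\varphi^a,\pm\p_t\varphi^a)U^{a\pm}=f^\pm\qquad\text{for }t<0 .
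\]
\end{lemma}

\begin{proof}
Call $u\in H^r$ \emph{$r$-flat} if $\p_t^ju|_{t=0}=0$ for $j<r$, or equivalently if $\mathbf 1_{\{t<0\}}u\in H^r$. For the values of $r$ used here, this property is preserved by multiplication by $H^r$ functions and by $H^r$ changes of variables that fix $t$.

By induction and the product estimates, the $j$-th formal time derivative of the perturbation is $O(\eps_0)$ in $H^{\mu-j}(\R^2_+)$ for $j\le\mu-1$, and it is supported in $\{|x|\le R_0\}$. By the trace theorem \cite{LM}, there is a pair $(\bU^*,\Phi^*)$ with these time derivatives, whose perturbation is $O(\eps_0)$ in $H^{\mu+1/2}$. After a cut-off, the perturbation is supported in $\{|t|\le1,\ |x|\le R_0+1\}$. The residuals of the Euler and eikonal equations are $(\mu-1)$-flat, as is the trace of the eikonal residual. By \eqref{compat}, the traces of $\Phi^{*+}-\Phi^{*-}$ and $\sigma^{*+}-\sigma^{*-}$ are $\mu$-flat.

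Put $\varphi^{*\pm}=\Phi^{*\pm}|_{x_2=0}\in H^\mu$ and $\varphi^a=\varphi^{*+}$. Pass to the coordinate $y=\pm(\Phi^{*\pm}-\varphi^{*\pm})$, and let $U^{*\pm}\in H^\mu$ be the resulting perturbations. Since $\varphi^{*-}-\varphi^a$ is $\mu$-flat, all the residuals of $(U^*,\varphi^a)$ in \eqref{flat} are $(\mu-1)$-flat.

Add $\vartheta(y)(\sigma^{*+}-\sigma^{*-})|_{y=0}$ to $\sigma^{*-}$, and subtract from $v_2^{*\pm}$ the product of $\vartheta(y)$ and the residual of the kinematic condition. The resulting $U^a\in H^{\mu-1}$ satisfies the boundary conditions exactly and has the same initial value. Its interior residual is $(\mu-2)$-flat. Let $f$ be this residual multiplied by $\mathbf 1_{\{t<0\}}$. Since $\mu-2=s+2$, the lemma follows.
\end{proof}

\section{Galerkin Approximation}\label{s7}

We fix $U^a,\varphi^a,f$ as in Lemma \ref{app} and return to the weighted norms.

\subsection{Solution of the Front Equation}

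\begin{proposition}\label{front}
If $\eps_0$ is small, there exists $\varphi$ with $|\varphi|_{s+1}\lesssim\eps_0$, $\varphi=\varphi^a$ for $t<0$, and $J[\varphi]=0$. Moreover, $U[\varphi]=U^a$ for $t<0$.
\end{proposition}

\begin{proof}
The proof is divided into two steps.

\step{1} Let $X_k$ be an increasing sequence of finite-dimensional spaces of real functions in $C_c^\infty(\{t>0\})$, whose union is dense in that space for the norm $|\cdot|_{s+2}$. For small $\psi\in X_k$, Theorem \ref{coer}, estimate \eqref{Es}, and $|M\varphi^a|_s\lesssim|\varphi^a|_{s+2}$ give
\[
\RE\langle J[\varphi^a+\psi],M\psi\rangle_s\ge\tfrac{c_0}{4}|\psi|_{s+1}^2-C\eps_0^2 .
\]
The right-hand side is positive on a sphere $|\psi|_{s+1}=C'\eps_0$, where $C'$ does not depend on $k$. For small $\eps_0$, the enclosed ball lies in the range of Theorem \ref{coer}.

By Theorem \ref{wp}(c), the map $\psi\mapsto\RE\langle J[\varphi^a+\psi],M\,\cdot\,\rangle_s$ is a continuous vector field on this ball of $X_k$. It points outward on the boundary, so it has a zero $\psi_k$ by Brouwer's theorem. Extract a weak limit $\psi$ in $H^{s+1}$, and put $\varphi=\varphi^a+\psi$ and $J=J[\varphi]$. Using Theorem \ref{wp}(c) again, we find
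\begin{equation}\label{weak}
\RE\langle J,M\psi'\rangle_s=0
\end{equation}
for all real $\psi'\in C_c^\infty(\{t>0\})$. By the second bound in \eqref{M}, together with translation, mollification, and truncation, \eqref{weak} extends to all real $\psi'$ supported in $\{t\ge0\}$ such that $\psi',\p_1\psi'\in H^{s+1}$.

\step{2} For $t<0$, $U^a$ solves the permeable problem with $J=0$, because $\theta=1$ on its support there. By Theorem \ref{wp}(b), $U[\varphi]=U^a$ for $t<0$. In particular, $J$ is supported in $\{t\ge0\}$.

For $N>0$, set
\[
\psi'=h^{-1}\mathbf 1_{\{|\eta|\le N\}}J .
\]
This function is real, since $h(\bar\tau,-\eta)=\overline{h(\tau,\eta)}$. By Proposition \ref{symbol}, $h^{-1}$ is bounded and holomorphic in $\{\RE\tau\ge1\}$ for each $\eta$. The Paley--Wiener theorem thus shows that $\psi'$ is supported in $\{t\ge0\}$. Also $|h^{-1}|\le C_N\lambda^{-1}$ for $|\eta|\le N$, because $\lambda\lesssim N$ on the part of $\supp\chi$ where $|\eta|\le N$. Hence $\psi'$ is admissible in \eqref{weak}, and \eqref{M} gives
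\[
0=\RE\langle J,M\psi'\rangle_s=\RE\langle h\psi',M\psi'\rangle_s\gtrsim|\psi'|_{s+1}^2 .
\]
Since $N$ is arbitrary, $J=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\varphi$ be given by Proposition \ref{front}, and let $U=U[\varphi]$. Then $\|U\|_s+|\varphi|_{s+1}\lesssim\eps_0$, and $(U,\varphi)$ takes the prescribed values at $t=0$.

The characteristic speeds of $L^\pm(Z)$ in the direction $y$ are less than $2$ when $Z$ is small. By finite speed of propagation, $U=0$ in $\{t\le T,\ y\ge R-1\}$. Hence the cut-off $\theta$ has no effect for $t\le T$. Since $J=0$, and $f=0$ for $t>0$, the pair $(U,\varphi)$ solves \eqref{flat} on $[0,T]$.

It remains to pass to the coordinates of \eqref{P}. Extend $U^\pm$ to $y<0$ in $H^s$ and return to the physical variables. This gives two velocity fields $\mathbf v^\pm$ on $[0,T]\times\R^2$, with $\mathbf v^\pm-(\pm\bar v,0)=O(\eps_0)$ in $H^s$, both tangent to the sheet in spacetime. Extend $\Phi_0^\pm-\bar\Phi^\pm$ to $\R^2$ in $H^\mu$, and solve the linear transport problems
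\[
\p_t\beta^\pm+\mathbf v^\pm\cdot\nabla\beta^\pm=0,\qquad \beta^\pm(0,x_1,\Phi_0^\pm(x))=x_2 .
\]
The standard energy estimate, together with the equation for the time derivatives, shows that $\beta^\pm\mp x_2=O(\eps_0)$ in $H^s((0,T)\times\R^2)$. The sheet is a union of trajectories, so $\beta^\pm=0$ on it.

We may therefore define $\Phi^\pm$ by $\beta^\pm(t,x_1,\Phi^\pm(t,x))=x_2$. Then $\Phi^\pm-\bar\Phi^\pm=O(\eps_0)$ in $H^s$, and in particular $\pm\p_2\Phi^\pm\ge\frac12$. Also $\Phi^\pm=\varphi$ on $\{x_2=0\}$ and $\Phi^\pm=\Phi_0^\pm$ at $t=0$. Differentiating the defining relation gives the eikonal equations. Finally, composing the flow with $\Phi^\pm$ gives $\bU^\pm$, with $\bU^\pm-\bar\bU^\pm=O(\eps_0)$ in $H^s$ and $\bU^\pm|_{t=0}=\bU_0^\pm$. Thus \eqref{P} holds. Since $s=\mu-4$, the theorem is proved. \qed

\end{document}
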